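\documentclass[12pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.2cm,a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\R{\mathbb{R}}
\newcommand\eps{\varepsilon}
\newcommand\cP{\mathcal{P}}
\newcommand\cN{\mathcal{N}}
\newcommand\cL{\mathcal{L}}
\newcommand\cU{\mathcal{U}}
\newcommand\cV{\mathcal{V}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Second order of the projector-splitting integrator down to singular values of size $h^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Strang projector-splitting integrator for dynamical low-rank approximation is known not to be of second order uniformly in small singular values. We determine the scale at which the order is lost. With step size $h$, the method has a uniform second-order error bound as long as the retained singular values are at least a fixed multiple of $h^2$, and no threshold $o(h^2)$ suffices. Raising smaller singular values to this level after each step restores second order without any condition on them. No composition of Strang steps can be given a higher robust order in this way, whereas the integrator with prescribed increments attains every order. The analysis replaces the usual assumption that the vector field is nearly tangential to the low-rank manifold by a weaker condition on the exact solution alone. The error bounds extend to tensor trains.
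\end{abstract}

\section{Introduction}

Dynamical low-rank approximation \cite{KL} follows the solution $A(t)$ of a large matrix differential equation by matrices of a fixed rank $r$. A good approximation discards only small singular values, and so it usually retains small ones too. Error bounds are therefore needed that are \emph{robust}: their constants and step size restrictions should not depend on the smallest retained singular value $\sigma_r$.

Lubich and Oseledets \cite{LO} introduced the projector-splitting integrator and proved the first bound of this kind. If a given $A(t)$ is an $\eps$-perturbation of a well-conditioned matrix of rank $q<r$, then the rank-$r$ and rank-$q$ results differ by $O(\eps+h)$ \cite[Theorem 4.2]{LO}. Kieri, Lubich and Walach \cite{KLW} obtained the robust bound $O(\delta+\eps+h)$ for differential equations, for matrices and tensor trains. Here $\delta$ is the initial error, and $\eps$ bounds the normal component of the vector field on the manifold. Under assumptions of this type, higher robust orders have been proved for other integrators; see, e.g., \cite{KV,CEKL,KS}. Zhang and Hu \cite{ZH} proved $O(\delta+\eps+h^p)$ for projector splitting with sufficiently accurate prescribed increments, and gave schemes with $p\le4$.

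The Strang splitting with exactly solved substeps is time-reversible, and its tensor train version is the one-site TDVP method of quantum dynamics \cite{LOV,HLOVV}. Second order is widely observed for it, but only first order has been proved robustly. Zhang \cite{Z} recently showed that the robust bound $O(\delta+\eps+h^2)$ is false in general. In that counterexample, singular vectors belonging to $\sigma_r=h^3$ rotate rapidly.

In this paper we prove the following.
\begin{itemize}
\item The Strang method has the error bound $O(\delta+\eps+h^2)$ whenever $\sigma_r\ge4LBh^2$, where $L$ is the Lipschitz constant of the vector field and $B$ bounds $\dot A$ (Theorem~\ref{thm:strang}). A floor of this size on the singular values gives second order with no condition on $\sigma_r$ (Theorem~\ref{thm:floor}). Under the assumptions of \cite{Z}, it suffices to lift the singular values of the starting value (Corollary~\ref{cor:once}).
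\item The scale $h^2$ is optimal. Compositions of Strang steps have robust order at most one without a floor, and at most two with any floor (Corollary~\ref{cor:sharp}).
\item With prescribed increments, every order is attained (Theorem~\ref{thm:incr}).
\end{itemize}
The theorems hold under a condition on the exact solution that covers the settings of \cite{LO} and \cite{ZH} and the matrix case of \cite{KLW}.

Section~\ref{sec:dlra} introduces this condition, and Section~\ref{sec:int} describes the methods. The error bounds are proved in Section~\ref{sec:robust}, and the examples of Section~\ref{sec:ex} show their limits. Section~\ref{sec:tt} treats tensor trains. The last section collects what remains open.

\section{Dynamical low-rank approximation of matrices}\label{sec:dlra}

Let $A(t)\in\R^{m_1\times m_2}$ be a $C^1$ solution of
\[
\dot A(t)=F(t,A(t)),\qquad 0\le t\le T,
\]
and let $r<\min(m_1,m_2)$. We write $\|\cdot\|$ for the Frobenius norm, $\|\cdot\|_2$ for the spectral norm, and $P^\perp=I-P$ for an orthogonal projector $P$. With the pseudoinverse $Y^+$,
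\[
\cN(Y)Z=(I-YY^+)\,Z\,(I-Y^+Y)
\]
is the component of $Z$ normal, at $Y$, to the manifold of matrices with the rank of $Y$. The dynamical low-rank approximation solves $\dot Y=(I-\cN(Y))F(t,Y)$. The usual assumption in its robust error analysis is
\begin{equation}\label{usual}
\|\cN(Y)F(t,Y)\|\le\eps\quad\text{for all $Y$ of rank $r$ with }\|Y-A(t)\|\le\rho,
\end{equation}
for some $0<\rho\le\infty$. We assume instead that, for $0\le t\le T$,
\begin{equation}\label{H}
\|\cN(Y)\dot A(t)\|\le\eps+\Lambda\|Y-A(t)\|\quad\text{for all $Y$ of rank at most $r$.}\tag{H}
\end{equation}
This condition does not involve $F$ away from the solution. It is invariant under transposition and under reversal of time.

\begin{lemma}\label{lem:H}
Condition \eqref{H} holds in the following cases.
\begin{enumerate}
\item $\dot A=G_1A+AG_2+R$ with $\|G_1(t)\|_2+\|G_2(t)\|_2\le\Lambda$ and $\|R(t)\|\le\eps$.
\item $A=A'+\eps A''$, where $A'(t)$ has constant rank $q\le r$, and $A''$, $\dot A''$, $\dot A'$, $(A')^+$ are bounded. Then \eqref{H} holds with $O(\eps)$ in place of $\eps$ and $\Lambda=O(1)$.
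\item $F$ has Lipschitz constant $L$ in $Y$, $\|\dot A\|\le B$, and \eqref{usual} holds. Then \eqref{H} holds with $\kappa\eps$ in place of $\eps$ and $\Lambda=\kappa\max(L,B/\rho)$, where $\kappa^2=\prod_{i=1,2}\lceil m_i/(m_i-r)\rceil$.
\end{enumerate}
\end{lemma}

Case 2 is the setting of \cite{LO}. In case 3 we have $\kappa=2$ if $2r\le\min(m_1,m_2)$. If the bound in \eqref{usual} is assumed for all $Y$ of rank at most $r$, as is done in the spectral norm in \cite{ZH}, then \eqref{H} with $\Lambda=L$ follows from the triangle inequality. Condition \eqref{H} is strictly weaker than \eqref{usual}. For example, $A(t)=(e_1+te_2)e_1^\top$ with $F=\dot A$ and $r=1$ satisfies \eqref{H} with $\eps=0$, $\Lambda=1$, whereas \eqref{usual} requires $\eps\ge\rho/\sqrt{1+\rho^2}$.

\begin{proof}
In case 1 we use $\cN(Y)(G_1Y+YG_2)=0$. In case 2 we have $\dot A'=G_1A'+A'G_2$ with $G_1=\dot A'(A')^+$ and $G_2=(A')^+\dot A'(I-(A')^+A')$, and case 1 applies.

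In case 3, the bound $\|\cN(Y)\dot A\|\le\eps+\max(L,B/\rho)\|Y-A\|$ is immediate for $Y$ of rank $r$. For $X$ of lower rank, split $I-XX^+$ and $I-X^+X$ into mutually orthogonal projectors $Q_a$ and $Q_b'$ of ranks at most $m_1-r$ and $m_2-r$. For each pair $(a,b)$, the matrix $X$ is a limit of rank-$r$ matrices $Y$ with $Q_aY=0$ and $YQ_b'=0$. Hence $\|Q_a\dot AQ_b'\|$ obeys the above bound with $X$ in place of $Y$. These blocks are mutually orthogonal, and at most $\kappa^2$ of them are needed.
\end{proof}

\section{The integrator}\label{sec:int}

\subsection{The Lie--Trotter step}

We recall the method of \cite{LO} in terms of projectors. Let $Y_0=U_0S_0V_0^\top$, where $U_0,V_0$ have $r$ orthonormal columns and $S_0$ may be singular, and put $P=P_0=V_0V_0^\top$. A step of size $k$, of either sign, from $t_0$ to $t_*=t_0+k$ solves successively
\begin{equation}\label{sub}
\dot X_j=s_j\cP_jF(t,X_j),\qquad X_j(t_0)=X_{j-1}(t_*),\qquad j=1,2,3,
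\end{equation}
with $X_0\equiv Y_0$, signs $(s_1,s_2,s_3)=(1,-1,1)$, and
\[
\cP_1Z=ZP,\qquad \cP_2Z=\Pi ZP,\qquad \cP_3Z=\Pi Z .
\]
These are the K-, S- and L-substeps. Here $\Pi$ is an orthogonal projector of rank $r$ with $\Pi X_1(t_*)=X_1(t_*)$. The result is $Y_*=X_3(t_*)$. Where a rank deficiency leaves a choice of projector, our results hold for every choice.

\subsection{Prescribed increments}\label{sec:picard}

Replacing $F$ in \eqref{sub} by a constant matrix $\Delta/k$ gives the step with the \emph{prescribed increment} $\Delta$. For a given matrix $A(t)$ one takes $\Delta=A(t_*)-A(t_0)$.

For differential equations, increments of order $p$ can be generated by the standard Picard iteration on collocation nodes. Let $t_n=nh$, $c_i=i/p$ for $i=1,\dots,p$, and let $a_{ij}$ be the integral over $[0,c_i]$ of the $j$th Lagrange polynomial of these nodes. Put $Y_i^{(0)}=Y_n$. For $l=0,\dots,p-1$, let $Y_i^{(l+1)}$ be the result of a step from $Y_n$ with the increment
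\begin{equation}\label{picard}
h\sum_{j=1}^p a_{ij}F\bigl(t_n+c_jh,Y_j^{(l)}\bigr).
\end{equation}
Finally set $Y_{n+1}=Y_p^{(p)}$. All stages have rank at most $r$.

\subsection{The Strang step and its compositions}\label{sec:strang}

The Strang step from $t_0$ to $t_1=t_0+h$ begins with \eqref{sub} for $k=h/2$, which yields $Y_{1/2}$. The substeps are then repeated on $[t_{1/2},t_1]$ in the order $3,2,1$. The projector $\Pi$ is kept, and $P_0$ is replaced by a rank-$r$ orthogonal projector $P_1$ such that the result $X$ of the L-substep satisfies $XP_1=X$. This gives $Y_1=Y_1P_1$. We will use the following symmetry.
\begin{quote}
Read backward in time, the second half is a step \eqref{sub} of size $-h/2$ from $Y_1$ with $P=P_1$. It has the same $\Pi$ and the same result $Y_{1/2}$ as the first half.
\end{quote}
A \emph{composition} consists of Strang steps of sizes $\gamma_1h,\dots,\gamma_sh$ with $\sum_i\gamma_i=1$.

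\subsection{A floor on the singular values}

The \emph{floor} $\tau$ replaces the singular values $\sigma_j$ of the $r\times r$ factor $S$ by $\max(\sigma_j,\tau)$ and keeps all singular vectors. We apply it to the starting value and after each Strang step. Regularizing small singular values is an old device in quantum dynamics \cite{MMC}, where it serves to make an inversion possible. Here its purpose is to slow down the rotation of the row space.

\section{Robustness under over-approximation}\label{sec:robust}

Throughout this section we assume \eqref{H}. We write $E_n=Y_n-A(t_n)$ for the error at $t_n\le T$ and assume $\|E_0\|\le\delta$. Estimates for a single step are written for the step from $t_0$ to $t_1$, with arbitrary $E_0$.

\subsection{Perturbed exactness}

The first lemma says that adding an increment of $A$ to a low-rank matrix tilts its row space by $O(h)$, up to a small remainder. A comparison matrix of this form appears in \cite{ZH} under their tangency assumption, with bounds that involve $\sqrt r$ and $\sqrt{\min(m_1,m_2)}$. The use of such a matrix in Lemma~\ref{lem:step} follows their relaxed-exactness argument.

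\begin{lemma}\label{lem:graph}
Let $3\Lambda|t-s|\le1$, let $P$ be an orthogonal projector of rank at most $r$, and let $Y=YP$ and $Z=Y+A(t)-A(s)$. Then there is a matrix $\Gamma=P\Gamma P^\perp$ with
\[
\|\Gamma\|_2\le3\Lambda|t-s|,\qquad
\|Z(P^\perp-\Gamma)\|\le3|t-s|\bigl(\eps+\Lambda\|Y-A(s)\|\bigr).
\]
The last expression also bounds the distance from $Z$ to the matrices of rank at most $\operatorname{rank}P$.
\end{lemma}

\begin{proof}
We may assume $t>s$. Put $e=\|Y-A(s)\|$ and $Z(u)=Y+A(u)-A(s)$, and consider
\[
\varphi(u)=\min\bigl\{\|Z(u)(P^\perp-\Gamma)\|:\ \Gamma=P\Gamma P^\perp,\ \|\Gamma\|_2\le3\Lambda(u-s)\bigr\}.
\]
This function is continuous, and $\varphi(s)=0$. Fix $u\in[s,t)$ and a minimizer $\Gamma$, and omit the argument $u$. The matrix $J=P^\perp-\Gamma$ satisfies $J^2=J=JP^\perp$ and $I-J=P(I-J)$. Both $J$ and $I-J$ have spectral norm at most $\sqrt2$.

(a) For any orthogonal projector $Q$ on $\R^{m_1}$, the matrix $X=Q^\perp Z(I-J)$ has rank at most $r$, and $QX=0$, $XJ=0$. Hence $Q\dot AJ=Q(\cN(X)\dot A)J$. Moreover,
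\[
\|A-X\|=\|(A-Z)+ZJ+QZ(I-J)\|\le e+\varphi+\sqrt2\,\|QZP\| .
\]
With $w=\eps+\Lambda e+\Lambda\varphi$, condition \eqref{H} gives $\|Q\dot AJ\|\le\sqrt2\,w+2\Lambda\|QZP\|$, and so
\[
\|Q\dot AJ\|^2\le4w^2+\|QK\|^2,\qquad K=3\Lambda ZP .
\]
Let $H_+$ be the positive part of the symmetric matrix $(\dot AJ)(\dot AJ)^\top-KK^\top$. Choosing $Q$ as the projector onto the range of $H_+$ shows $\tr H_+\le4w^2$.

(b) Douglas' lemma \cite{D} states that $M_1M_1^\top\preceq M_2M_2^\top$ implies $M_1=M_2C$ with $\|C\|_2\le1$. We apply it to $M_1=\dot AJ$ and the block matrix $M_2=(K,H_+^{1/2})$. After multiplication by $P^\perp$ from the right we obtain
\[
\dot AJ=ZM+R,\qquad M=PMP^\perp,\quad\|M\|_2\le3\Lambda,\quad\|R\|\le2w .
\]
For $\nu>0$ the matrix $\Gamma+\nu M$ is admissible at time $u+\nu$, and
\[
Z(u+\nu)(J-\nu M)=ZJ+\nu R+o(\nu).
\]
The upper right Dini derivative thus satisfies $D^+\varphi\le2(\eps+\Lambda e+\Lambda\varphi)$. Gronwall's inequality and $e^x-1\le\frac32x$ for $0\le x\le\frac23$ yield $\varphi(t)\le3(t-s)(\eps+\Lambda e)$. Finally, $Z-ZJ=ZP(I-J)$ has rank at most $\operatorname{rank}P$.
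\end{proof}

As in \cite{KLW}, we view the substeps as perturbations of those with the exact increment $\Delta A=A(t_*)-A(t_0)$. The perturbations are
\[
d_j=\int_{t_0}^{t_*}\bigl(F(t,X_j(t))-\dot A(t)\bigr)\,dt .
\]
For a prescribed increment they all equal $\Delta-\Delta A$.

\begin{lemma}\label{lem:step}
For $3\Lambda|k|\le1$, the error $E_*=Y_*-A(t_*)$ of the step \eqref{sub} satisfies
\[
\Bigl\|E_*-E_0-\sum_js_j\cP_jd_j\Bigr\|\le3|k|\bigl(\eps+\Lambda\|E_0\|+\Lambda\|d_1\|\bigr).
\]
\end{lemma}

\begin{proof}
Since $Y_*=Y_0+\sum_js_j\cP_j(\Delta A+d_j)$, the left-hand side equals $\|\Pi^\perp\Delta AP^\perp\|$. With $Z=Y_0+\Delta A$ we have $X_1(t_*)=(Z+d_1)P$, so that $\Pi^\perp ZP=-\Pi^\perp d_1P$. With $\Gamma$ from Lemma~\ref{lem:graph},
\[
\Pi^\perp\Delta AP^\perp=\Pi^\perp ZP^\perp=-\Pi^\perp d_1\Gamma+\Pi^\perp Z(P^\perp-\Gamma),
\]
and the bound follows.
\end{proof}

\begin{theorem}\label{thm:incr}
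Let $3\Lambda h\le1$. A step with the prescribed increment $A(t_1)-A(t_0)+D$ satisfies
\begin{equation}\label{incr}
\|E_1-E_0\|\le2\|D\|+3h(\eps+\Lambda\|E_0\|).
\end{equation}
With exact increments, the Lie--Trotter and Strang methods satisfy
\begin{equation}\label{exactincr}
\|E_n\|\le e^{3\Lambda t_n}(\delta+3t_n\eps).
\end{equation}
If $F$ has Lipschitz constant $L$ in $Y$ and $A\in C^{p+1}$, then for $h\le1$ the method \eqref{picard} satisfies
\[
\|E_n\|\le C(\delta+\eps+h^p),
\]
where $C$ depends only on $p,L,\Lambda,T$ and on bounds of $\dot A$ and $A^{(p+1)}$.
\end{theorem}

By Lemma~\ref{lem:H}, the bound \eqref{exactincr} turns the $O(\eps+h)$ of \cite[Theorem 4.2]{LO} into $O(\eps)$. Under a tangency assumption, a bound without an $h$-term already follows from \cite{ZH}. The theorem shows that \eqref{H} is enough. Conversely, for $D=0$ and $Y_0$ of rank $r$ we have $(E_1-E_0)/h\to-\cN(Y_0)\dot A(t_0)$ as $h\to0$. Up to constant factors, \eqref{H} is therefore also necessary for \eqref{incr}.

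\begin{proof}
Lemma~\ref{lem:step} gives \eqref{incr}, because $\sum_js_j\cP_j$ is an orthogonal projector. Iteration yields \eqref{exactincr}. For the Strang method we note that its second half is a Lie--Trotter step for the transposed problem.

For \eqref{picard}, let $\epsilon_l=\max_i\|Y_i^{(l)}-A(t_n+c_ih)\|$. Then $\epsilon_0\le\|E_n\|+Ch$. The interpolation error of $\dot A$ is $O(h^p)$, so \eqref{incr} gives
\[
\epsilon_{l+1}\le(1+3\Lambda h)\|E_n\|+3h\eps+Ch(\epsilon_l+h^p).
\]
By induction, $\epsilon_l\le(1+Ch)\|E_n\|+Ch\eps+Ch^{l+1}$ for $l\le p$. The case $l=p$ and the discrete Gronwall inequality complete the proof.
\end{proof}

\subsection{The Strang method}

We now turn to exactly solved substeps. We assume that $F$ is continuous and differentiable in $Y$, and that with constants $L,B,L'>0$,
\begin{equation}\label{S}
\|\partial_YF\|\le L,\qquad\|\dot A\|\le B,\qquad
\partial_YF(t,Y)\text{ and }\dot A(t)\text{ have Lipschitz constant }L'.\tag{S}
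\end{equation}
The norm of $\partial_YF$ is the operator norm, and its Lipschitz bound refers to both arguments. Below, $C$, $h_0$ and the constants in $O(\cdot)$ depend only on $L,B,L',\Lambda,T$. In particular, they do not depend on singular values, on the rank or on the dimensions.

\begin{theorem}\label{thm:strang}
Assume \eqref{H} and \eqref{S}, and let $h\le h_0$. With $\theta_l=\|P_{l+1}-P_l\|_2$, the Strang method satisfies
\begin{equation}\label{apost}
\|E_n\|\le C\Bigl(\delta+\eps+h^2+h^2\sum_{l<n}\theta_l\Bigr).
\end{equation}
If $\sigma_r(Y_l)\ge4LBh^2$ for all $l<n$, then
\begin{equation}\label{second}
\|E_n\|\le C(\delta+\eps+h^2).
\end{equation}
\end{theorem}

Since $\theta_l\le1$, the bound \eqref{apost} contains the robust first-order bound. The numbers $\theta_l$ and $\sigma_r(Y_l)$ can be monitored during the computation.

\begin{proof}
(a) We first expand a step \eqref{sub} of size $k$. Let $f=\dot A(t_*)$ and $\cL=\partial_YF(t_*,A(t_*))$. From $\|\dot X_j\|\le B+L\|X_j-A\|$ and Gronwall's inequality we get $X_j-A=O(\|E_0\|+|k|)$ throughout the step. Hence $F(t,X_j)=f+O(\|E_0\|+|k|)$. Integration gives, at $t=t_0+\vartheta k$ with $0\le\vartheta\le1$,
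\[
X_j(t)-A(t)=k\,\xi_j(\vartheta)+O(\|E_0\|+k^2),\qquad
\xi_j(\vartheta)=\Bigl(\sum_{l<j}s_l\cP_l+\vartheta s_j\cP_j-\vartheta I\Bigr)f .
\]
We use the Lipschitz bound of $F$ for the remainder and Taylor expansion for the term $k\xi_j(\vartheta)$. This yields $F(t,X_j)-\dot A=k\cL\xi_j(\vartheta)+O(\|E_0\|+k^2)$. Writing $\xi_j=\xi_j(\frac12)$, we obtain
\[
d_j=k^2\cL\xi_j+O\bigl(|k|(\|E_0\|+k^2)\bigr).
\]
Lemma~\ref{lem:step} now shows
\begin{equation}\label{expand}
E_*-E_0=k^2\Phi(P)+O\bigl(|k|(\|E_0\|+\eps+k^2)\bigr),\qquad
\Phi(P)=\sum_js_j\cP_j\cL\xi_j .
\end{equation}

(b) We apply \eqref{expand} to both halves of the Strang step, with $k=h/2$ from $Y_0$ and with $k=-h/2$ from $Y_1$. By the symmetry of Section~\ref{sec:strang}, the quantities $E_*,f,\cL,\Pi$ are the same in both cases. Subtraction gives
\begin{equation}\label{diff}
E_1-E_0=\frac{h^2}4\bigl(\Phi(P_0)-\Phi(P_1)\bigr)+O\bigl(h(\|E_0\|+\|E_1\|+\eps+h^2)\bigr).
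\end{equation}
Explicitly,
\[
\xi_1=-\tfrac12fP^\perp,\qquad
\xi_2=\tfrac12(\Pi^\perp fP-fP^\perp),\qquad
\xi_3=\tfrac12\Pi^\perp f(P-P^\perp).
\]
These matrices have norm at most $B/2$. When $P_0$ is replaced by $P_1$, they change by at most $B\theta_0/2$, $B\theta_0$ and $B\theta_0$. The operators $\cP_1,\cP_2$ change by at most $\theta_0$, and $\cP_3$ does not change. Therefore $\|\Phi(P_0)-\Phi(P_1)\|\le\frac72LB\theta_0$. Put
\[
\mu=\|E_1-E_0\|,\qquad\eta=\|E_0\|+\eps+h^2 .
\]
Inserting $\|E_1\|\le\|E_0\|+\mu$ in \eqref{diff} and absorbing the term $O(h\mu)$, we find for small $h_0$
\begin{equation}\label{mu}
\mu\le LBh^2\theta_0+Ch\eta .
\end{equation}
This implies \eqref{apost} by the discrete Gronwall inequality.

(c) We now bound $\theta_0$ in terms of $\mu$. Apply Lemma~\ref{lem:graph} to $Y_1=Y_1P_1$, backward from $t_1$ to $t_0$. Then $Z=Y_0+(E_1-E_0)$, and we obtain $\Gamma$ with $\|\Gamma\|_2\le3\Lambda h$ and
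\[
\|Y_0(P_1^\perp-\Gamma)\|\le3h(\eps+\Lambda\|E_1\|)+2\mu\le3\mu+Ch\eta .
\]
If $Y_0$ has rank $r$, then $Y_0^+Y_0=P_0$. For orthogonal projectors of equal rank, $\|P_1-P_0\|_2=\|P_0P_1^\perp\|_2$. Multiplication by $Y_0^+$ therefore gives
\[
\theta_0\le3\Lambda h+\frac{3\mu+Ch\eta}{\sigma_r(Y_0)} .
\]
For $\sigma_r(Y_0)\ge4LBh^2$, this and \eqref{mu} yield $\mu\le\frac34\mu+Ch\eta$. Hence
\begin{equation}\label{local}
\|E_1-E_0\|\le Ch(\|E_0\|+\eps+h^2),
\end{equation}
and \eqref{second} follows.
\end{proof}

\subsection{Removing the condition on the singular values}

A floor $\tau\sim h^2$ could in principle cause a perturbation of size $h^2$ in every step, and hence a first-order error. This does not happen, because singular values sink below the floor only slowly.

\begin{theorem}\label{thm:floor}
Assume \eqref{H} and \eqref{S}, and let $h\le h_0$. The Strang method with a floor $\tau\ge4LBh^2$ satisfies, for every starting value of rank at most $r$ with error at most $\delta$,
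\[
\|E_n\|\le C\bigl(\delta+\eps+h^2+\sqrt r\,\tau\bigr).
\]
\end{theorem}

The choice $\tau=4LBh^2$ gives robust order two and needs no knowledge of $\eps$ or $\Lambda$.

\begin{proof}
The floor moves a matrix $X$ of rank at most $r$ by
\[
\psi(X)=\Bigl(\sum_{j\le r}(\tau-\sigma_j(X))_+^2\Bigr)^{1/2}.
\]
We use this definition for matrices of any rank. Mirsky's inequality $\sum_j(\sigma_j(X)-\sigma_j(X'))^2\le\|X-X'\|^2$ \cite{M} shows that $\psi$ has Lipschitz constant $1$. The initial floor costs at most $\sqrt r\,\tau$.

Consider a step from $Y_0$ with $\psi(Y_0)=0$, and put $Z(t)=Y_0+A(t)-A(t_0)$. Let $t\in[t_0,t_1)$ be such that $\psi(Z(t))>0$. Let the columns of $U,V$ be $r$ leading left and right singular vectors of $Z(t)$, and set
\[
M(\nu)=\tau I-\sym\bigl(U^\top Z(t+\nu)V\bigr),
\]
where $\sym$ denotes the symmetric part. The matrix $X'=Z(t+\nu)+UM(\nu)_+V^\top$ satisfies $\sym(U^\top X'V)\succeq\tau I$, so that $\psi(X')=0$. Hence $\psi(Z(t+\nu))\le\|M(\nu)_+\|$, with equality at $\nu=0$. The function $M\mapsto\|M_+\|^2$ is differentiable with gradient $2M_+$, which gives
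\[
D^+\psi(Z(t))\le\frac{|\langle UM(0)_+V^\top,\dot A(t)\rangle|}{\|M(0)_+\|}\le\|\cN(X)\dot A(t)\| .
\]
Here $X$ is the part of the singular value decomposition of $Z(t)$ with singular values at least $\tau$. It has rank less than $r$. By Lemma~\ref{lem:graph},
\[
\|X-A(t)\|\le\|E_0\|+\sqrt r\,\tau+3h(\eps+\Lambda\|E_0\|).
\]
Condition \eqref{H} and integration now give
\[
\psi(Z(t_1))\le h\bigl(2\eps+2\Lambda\|E_0\|+\Lambda\sqrt r\,\tau\bigr).
\]
By \eqref{local}, the result of the Strang step differs from $Z(t_1)$ by $O(h(\|E_0\|+\eps+h^2))$. Adding the cost of the floor, we arrive at
\[
\|E_1\|\le(1+Ch)\|E_0\|+Ch(\eps+h^2+\sqrt r\,\tau),
\]
and the theorem follows.
\end{proof}

Under the assumptions of \cite{Z}, the integrator need not be modified at all, so that it stays time-reversible.

\begin{corollary}\label{cor:once}
In addition to \eqref{S}, let $F$ be bounded by $B$ and Lipschitz continuous in $t$, and let \eqref{usual} hold with $\rho=\infty$. There is a constant $C_1$ such that, for $h\le h_0$, the Strang method without a floor satisfies \eqref{second} whenever $\sigma_r(Y_0)\ge C_1(\eps+h^2)$. The constants now depend also on $\kappa$ and on the Lipschitz constant in $t$.
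\end{corollary}

Any starting value can be lifted to this level by a perturbation of size at most $C_1\sqrt r\,(\eps+h^2)$.

\begin{proof}
By Lemma~\ref{lem:H}, every solution of the differential equation satisfies \eqref{H} and \eqref{S} with the same constants. Suppose $\sigma_r(Y_n)\ge4LBh^2$, and let $\widetilde A$ be the solution with $\widetilde A(t_n)=Y_n$. By \eqref{local},
\[
\mu=\|Y_{n+1}-\widetilde A(t_{n+1})\|\le Ch(\eps+h^2).
\]
Let $X$ be a best rank-$(r-1)$ approximation of $Y_{n+1}$, and put $\sigma=\sigma_r(Y_{n+1})$. The matrix $X+\widetilde A(t_n)-\widetilde A(t_{n+1})$ lies within $\sigma+\mu$ of $Y_n$. By Lemma~\ref{lem:graph}, it also lies within $3h(\kappa\eps+\Lambda(\sigma+\mu))$ of a matrix of rank less than $r$. Therefore
\[
\sigma_r(Y_n)\le(1+3\Lambda h)\,\sigma_r(Y_{n+1})+Ch(\eps+h^2).
\]
For sufficiently large $C_1$, induction gives
\[
\sigma_r(Y_n)\ge\bigl(e^{-3\Lambda T}C_1-CT\bigr)(\eps+h^2)\ge4LBh^2
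\]
for all $t_n\le T$, and Theorem~\ref{thm:strang} applies.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Problem setting}

We use the mechanism found in \cite{Z}, a rapid rotation of the singular vectors of a small singular value. Our equation is affine, and the numerical solution can be followed over the whole time interval. Let $e_0,\dots,e_3$ be the unit vectors of $\R^4$, and let $r=3$, $T=1$. For parameters $\omega\ge1$ and $0<\sigma\le\omega^{-2}$ put
\[
x(t)=e_1\cos t+e_2\sin t,\quad
u(t)=\dot x(t)\cos\omega t+e_3\sin\omega t,\quad
v(t)=e_2\cos\omega t+e_3\sin\omega t,
\]
\[
A(t)=e_0e_0^\top+x(t)e_1^\top+\sigma u(t)v(t)^\top,\qquad
F(t,Y)=\dot A(t)+\bigl(\dot x(t)^\top Ye_1\bigr)\,e_0e_3^\top .
\]
Since $\dot x^\top Ae_1=0$, we have $\dot A=F(t,A)$. The nonzero singular values of $A$ are $1,1,\sigma$. With $G=e_2e_1^\top-e_1e_2^\top$ we find $\|\dot A-GA\|=\sqrt2\,\sigma\omega$. Thus \eqref{H} holds with
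\[
\Lambda=1,\qquad\eps=\sqrt2\,\sigma\omega ,
\]
and \eqref{S} holds uniformly in $\omega$ and $\sigma$. We start from $Y_0=A(0)$.

\subsection{The error of compositions}

\begin{theorem}\label{thm:ex}
Fix a composition, and let $g(y)=\sum_i\gamma_i^2\sin(\gamma_iy)$. For sufficiently small $h=1/N$ and $\omega h\max(1,|\gamma_1|,\dots,|\gamma_s|)\le1$, the result of every Strang step has $\sigma_3\ge\sigma/2$, and
\[
e_0^\top E_Ne_2=-\frac h{32}\,g(\omega h)+O(h^2).
\]
The bound on $h$ and the constant in $O(h^2)$ depend only on the composition.
\end{theorem}

\begin{proof}
(a) Consider a Strang step of size $k=\gamma_ih$ from $a$ to $b$, with midpoint $c$. Suppose that it starts from $A(a)+e_0z^\top$ with $z=O(h)$. The initial projector $P_a$ then has the range $\operatorname{span}(e_0+z,e_1,v(a))$.

Let $A^\flat=xe_1^\top+\sigma uv^\top$ consist of rows $1,2,3$ of $A$. In these rows $F$ equals $\dot A^\flat$. Row $0$ of $F$ is $\ell e_3^\top$ with $\ell=\dot x^\top Ye_1$. During the first K-substep the lower rows equal $A^\flat(t)P_a$. Since $P_ae_1=e_1$, we have $\ell=0$ there. The vectors $e_0+z$, $e_1$ and $P_av(c)=\cos(\omega k/2)v(a)+O(h)$ are linearly independent. Hence $\Pi$ projects onto $\operatorname{span}(e_0,x(c),u(c))$.

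The S-substep takes the lower rows to $\Pi A^\flat(a)$, and during the L-substep they equal $\Pi A^\flat(t)$. The vectors $\Pi x(b)=x(c)+O(h)$ and $\Pi u(b)=\cos(\omega k/2)u(c)+O(h)$ are independent. The range of the new projector $P_b$ is therefore spanned by $e_1$, $v(b)$ and the current row $0$. The second S-substep takes the lower rows to $A^\flat(c)P_b$. In the last K-substep they equal $A^\flat(t)P_b$, and again $\ell=0$. They end at the exact value $A^\flat(b)$.

(b) In the first S-substep, the L-substep and the second S-substep, column $1$ of the lower rows equals, respectively,
\[
\Pi\bigl(x(c)+x(a)-x(t)\bigr),\qquad\Pi x(t),\qquad\Pi\bigl(x(b)+x(c)-x(t)\bigr).
\]
Put $\beta=\dot x(c)^\top\Pi^\perp\dot x(c)=\sin^2\omega c$ and $t=c+\zeta$. Up to $O(h^2)$, the corresponding values of $\ell$ are
\[
-\zeta-(1-\beta)(\zeta+\tfrac k2),\qquad-\beta\zeta,\qquad-\zeta+(1-\beta)(\tfrac k2-\zeta).
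\]
Their integrals from $a$ to $c$, from $a$ to $b$, and from $c$ to $b$ are $\beta k^2/8$, $0$ and $-\beta k^2/8$. The step thus ends at $A(b)+e_0\widehat z^\top$ with
\[
\widehat z-z=\frac{k^2}8\,\beta\,(P_b-P_a)e_3+O(h^3).
\]
All changes of row $0$ are $O(h^2)$, with a constant that does not depend on $z$. By induction, $z=O(h)$ holds up to $t=1$. Since $A+e_0z^\top=A(I+e_0z^\top)$, we also get $\sigma_3\ge\sigma/2$.

(c) Up to $O(h)$, the projector $P_a$ equals $e_0e_0^\top+e_1e_1^\top+v(a)v(a)^\top$, and likewise for $P_b$. Hence
\begin{align*}
e_2^\top(\widehat z-z)&=\frac{k^2}8\sin(\omega k)\sin^2(\omega c)\cos(2\omega c)+O(h^3)\\
&=\frac{k^2}8\sin(\omega k)\Bigl(-\frac14+\frac12\cos2\omega c-\frac14\cos4\omega c\Bigr)+O(h^3).
\end{align*}
For fixed $i$, the $N$ midpoints $c$ are equally spaced at distance $h$. The sums of $\cos2\omega c$ and $\cos4\omega c$ over them are bounded by $1/\sin\omega h$ and $1/\sin2\omega h$. Because of the factor $\sin(\omega k)$, they contribute $O(h^2)$. The constant term gives the stated result.
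\end{proof}

For the Strang method, $g(\omega h)=\sin\omega h$ and $\theta_l=\sin\omega h+O(h)$. The last term in \eqref{apost} is therefore attained.

\begin{corollary}\label{cor:sharp}
The following statements hold for the class of problems with \eqref{H} and \eqref{S}.
\begin{enumerate}
\item In Theorems~\ref{thm:strang} and~\ref{thm:floor}, the threshold $4LBh^2$ cannot be replaced by any function that is $o(h^2)$.
\item No composition has a robust bound $C(\delta+\eps+h^p)$ with $p>1$.
\item No composition with a floor $\tau(h)$ has such a bound with $p>2$.
\end{enumerate}
\end{corollary}

\begin{proof}
1. For $h^3\le\sigma\le h^2$ take $\omega=h^2/\sigma$. Then $\delta=0$, $\eps=\sqrt2\,h^2$, and the Strang method has
\[
\|E_N\|\ge h^2\Bigl(\frac{h^2}{40\sigma}-C\Bigr).
\]
Given a threshold $\tau(h)=o(h^2)$, take $\sigma=2\tau+h^3$. The singular values stay above the threshold, and $\|E_N\|/h^2\to\infty$.

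2. Sines of distinct positive frequencies are linearly independent on every interval. If $g$ vanished near $0$, the nonzero $\gamma_i$ would cancel in pairs, contradicting $\sum_i\gamma_i=1$. Fix a small $y>0$ with $g(y)\ne0$, and take $\omega=y/h$ and $\sigma=h^3$. Then $\eps=O(h^2)$, whereas $\|E_N\|\ge ch$ with $c>0$.

3. For $F=0$ and $A=0$ the floor causes an error of at least $\tau$. The bound would therefore force $\tau=O(h^p)$. Take $\omega=y/h$ as before and $\sigma=2\tau+h^3$. The floor is never active, $\eps=o(h)$, and $\|E_N\|\ge ch$.
\end{proof}

\subsection{Closeness to low rank is not enough}

A standard stagnation example shows that \eqref{H} cannot be replaced by a bound on the best-approximation error. Take $r=2$, $A(t)=\diag(1,a(t),\delta)$, $F=\dot A$ and $Y_0=\diag(1,0,\delta)$, with $\delta>0$. All substeps are stationary, so the error is $|a(t_n)|$, although $A(t)$ is always within $\delta$ of rank $2$. For $a(t)=t$, the initial error vanishes and the error at $t=1$ equals $1$. For $a(t)=\delta e^{\Lambda t}$, condition \eqref{H} holds with $\eps=0$. Hence an exponential factor as in \eqref{exactincr} is needed.

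\section{Tensor trains}\label{sec:tt}

Let now $A(t)\in\R^{m_1\times\dots\times m_d}$. The unfolding $Y^{\langle i\rangle}$ of a tensor $Y$ is the matrix whose row index comprises the first $i$ modes. We consider tensors with $\operatorname{rank}Y^{\langle i\rangle}\le r_i$ for $1\le i<d$, where $r_0=r_d=1$, $r_i\le r_{i-1}m_i$ and $r_i\le m_{i+1}r_{i+1}$.

The integrator of \cite{LOV,HLOVV} uses nested spaces of dimension $r_i$,
\[
\cU_i\subset\cU_{i-1}\otimes\R^{m_i},\qquad\cV_i\subset\R^{m_{i+1}}\otimes\cV_{i+1},\qquad\cU_0=\cV_d=\R .
\]
Let $\Pi_i$ project the columns of the $i$th unfolding onto $\cU_i$, and let $P_i$ project its rows onto $\cV_i$. In this section the subscript of $P_i$ refers to the unfolding. We have $\Pi_0=P_d=I$, and $\Pi_l$ commutes with $P_i$ for $l\le i$.

The Lie--Trotter step starts from $Y_0$ with $P_iY_0=Y_0$ for all $i$. It is \eqref{sub} for $j=1,\dots,2d-1$, with
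\[
s_j=(-1)^{j-1},\qquad\cP_{2i-1}=\Pi_{i-1}P_i,\qquad\cP_{2i}=\Pi_iP_i .
\]
The space $\cU_i$ is chosen after substep $2i-1$ so that $\Pi_i$ fixes the current tensor. The Strang step runs through the substeps once more in reverse order. It keeps the $\Pi_i$ and uses new projectors $P_i'$, chosen after substep $2i+1$ so that they fix the current tensor. The symmetry of Section~\ref{sec:strang} holds unchanged. The floor is applied to the unfoldings $i=1,\dots,d-1$ in turn, and the spaces $\cV_i$ are then recomputed.

\begin{theorem}
Suppose that each unfolding $A^{\langle i\rangle}(t)$ satisfies \eqref{H} with rank $r_i$. Then Theorems~\ref{thm:incr}, \ref{thm:strang} and~\ref{thm:floor} hold for tensor trains, with the following changes. All constants, including the explicit ones in \eqref{incr} and \eqref{exactincr}, depend also on $d$. The threshold is $4d^2LBh^2$. The quantities $r$, $\sigma_r(Y)$ and $\theta_l$ are replaced by $\max_ir_i$, $\min_i\sigma_{r_i}(Y^{\langle i\rangle})$ and $\max_i\|P_i'-P_i\|_2$.
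\end{theorem}

\begin{proof}
(a) The operators $\Omega_i=\Pi_{i-1}-\Pi_i$ are mutually orthogonal projectors, and $\Omega_i$ acts from the left on the $i$th unfolding. We have
\[
I-\sum_js_j\cP_j=\sum_{i<d}\Omega_i(I-P_i),\qquad
\sum_{j<2i}s_j\cP_j=\sum_{l<i}\Omega_lP_l+\Pi_{i-1}P_i .
\]
The second identity gives $\Omega_iP_i\sum_{j<2i}s_j\cP_j=\Omega_iP_i$. By the choice of $\cU_i$, the operator $\Omega_iP_i$ annihilates
\[
X_{2i-1}(t_*)=Y_0+\sum_{j<2i}s_j\cP_j(\Delta A+d_j).
\]
Hence $\|\Omega_iP_i(Y_0+\Delta A)\|\le\sum_j\|d_j\|$. Applying Lemma~\ref{lem:graph} to the $i$th unfolding, as in the proof of Lemma~\ref{lem:step}, we obtain
\[
\|\Omega_i(I-P_i)\Delta A\|\le3|k|\Bigl(\eps+\Lambda\|E_0\|+\Lambda\sum_j\|d_j\|\Bigr).
\]
The sum over $i$ replaces Lemma~\ref{lem:step}. Theorem~\ref{thm:incr} follows, since the reverse sweep is a forward sweep with the modes reversed. The derivation of \eqref{expand} and \eqref{diff} carries over literally.

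(b) Let $\theta=\max_i\|P_i'-P_i\|_2$. When the $P_i$ are replaced by the $P_i'$, each $\cP_j$ changes by at most $\theta$. The tensor $\xi_j$ has norm at most $jB$ and changes by at most $jB\theta$. So $\Phi$ changes by at most $2d(2d-1)LB\theta$, and \eqref{mu} holds with $d^2LB$ in place of $LB$. Part (c) of the proof of Theorem~\ref{thm:strang} applies to each unfolding and gives \eqref{local}.

(c) The floor at unfolding $i$ changes only the factor $S$ in $Y^{\langle i\rangle}=USV^\top$, where $U,V$ are orthonormal bases of nested spaces $\cU_i,\cV_i$ representing $Y$. It therefore preserves the rank bounds. If $S$ is invertible, the new unfolding can be written both as $MY^{\langle i\rangle}$ and as $Y^{\langle i\rangle}M'$, with symmetric matrices $M,M'\succeq I$. The unfoldings $l>i$ are thus multiplied from the left by $M\otimes I$, and those with $l<i$ from the right by $I\otimes M'$. No singular value of any unfolding decreases. By continuity, this is also true for singular $S$.

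After the $d-1$ floors, all retained singular values are therefore at least $\tau$. The total perturbation is at most $\sum_i\psi(Y^{\langle i\rangle})$, evaluated before the first floor. Each term is bounded as in the proof of Theorem~\ref{thm:floor}.
\end{proof}

\section{Conclusion and perspectives}

The symmetry of the Strang step cancels the leading splitting error up to $h^2$ times the rotation of the row space. Singular values of size $h^2$ are enough to control this rotation, and smaller ones are not. A floor at this level gives robust second order for matrices and tensor trains. Under \eqref{H}, higher robust orders are available from prescribed increments but not from compositions of Strang steps.

Some questions remain open. The example of Theorem~\ref{thm:ex} satisfies \eqref{H} but not \eqref{usual} with a small $\eps$. Under that stronger assumption, \cite{Z} shows that some condition on $\sigma_r$ is needed, but we have not shown that the scale $h^2$ is optimal. For tensor trains, we have not shown that the tangency assumption of \cite{KLW} implies \eqref{H} for all unfoldings. Finally, the bounds for differential equations depend on the Lipschitz constant of $F$, and so they do not cover stiff problems.

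\begin{thebibliography}{99}
\bibitem{CEKL} G.~Ceruti, L.~Einkemmer, J.~Kusch, C.~Lubich, A robust second-order low-rank BUG integrator based on the midpoint rule, arXiv:2402.08607 (2024).
\bibitem{D} R.~G.~Douglas, On majorization, factorization, and range inclusion of operators on Hilbert space, Proc. Amer. Math. Soc. 17 (1966), 413--415.
\bibitem{HLOVV} J.~Haegeman, C.~Lubich, I.~Oseledets, B.~Vandereycken, F.~Verstraete, Unifying time evolution and optimization with matrix product states, Phys. Rev. B 94 (2016), 165116.
\bibitem{KLW} E.~Kieri, C.~Lubich, H.~Walach, Discretized dynamical low-rank approximation in the presence of small singular values, SIAM J. Numer. Anal. 54 (2016), 1020--1038.
\bibitem{KV} E.~Kieri, B.~Vandereycken, Projection methods for dynamical low-rank approximation of high-dimensional problems, Comput. Methods Appl. Math. 19 (2019), 73--92.
\bibitem{KL} O.~Koch, C.~Lubich, Dynamical low-rank approximation, SIAM J. Matrix Anal. Appl. 29 (2007), 434--454.
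\bibitem{KS} J.~Kusch, D.~Sulz, Robust second-order time integration of tree tensor networks, arXiv:2610.11747 (2026).
\bibitem{LO} C.~Lubich, I.~V.~Oseledets, A projector-splitting integrator for dynamical low-rank approximation, BIT 54 (2014), 171--188; arXiv:1301.1058.
\bibitem{LOV} C.~Lubich, I.~V.~Oseledets, B.~Vandereycken, Time integration of tensor trains, SIAM J. Numer. Anal. 53 (2015), 917--941.
\bibitem{MMC} H.-D.~Meyer, U.~Manthe, L.~S.~Cederbaum, The multi-configurational time-dependent Hartree approach, Chem. Phys. Lett. 165 (1990), 73--78.
\bibitem{M} L.~Mirsky, Symmetric gauge functions and unitarily invariant norms, Quart. J. Math. 11 (1960), 50--59.
\bibitem{Z} S.~Zhang, A counterexample to robust second-order convergence of the Strang projector-splitting integrator, arXiv:2608.12893 (2026).
\bibitem{ZH} S.~Zhang, J.~Hu, Robust high-order projector-splitting integrators, arXiv:2608.17157 (2026).
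\end{thebibliography}

\end{document}
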